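\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pole-free chambers for the tritronqu\'ee solutions of the first Painlev\'e hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analogue of Dubrovin's conjecture for the first Painlev\'e hierarchy with arbitrary complex times: is a tritronqu\'ee solution free of poles in a whole region if it is free of them at infinity in that region? To each tritronqu\'ee solution we attach a scale-invariant open chamber in the space of times, defined by three steepest descent curves. We prove that the solution has no pole in the closure of its chamber. This holds for every member of the hierarchy, and the closed chambers cover the space of times. The algebraic asymptotics persist through a further angle $\pi/2$ in the large parameter. We prove that global regularity does not: for every $\varepsilon>0$, some member of the hierarchy has a pole within an angle $\varepsilon$ of the chamber. Hence the analogue of Dubrovin's conjecture is true on the chambers and false on every uniform angular enlargement of them. The first proof uses a vanishing lemma for curved contours, based on rotation numbers. The second uses a spiral contour and an exactly solvable model.
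\end{abstract}

\textbf{MSC classification (2020):} 34M55, 34M40, 34M50, 34M60

\section{Introduction}

The solutions of the first Painlev\'e equation $\mathrm{P_I}$ are meromorphic, and most of them have poles in every direction at infinity. Boutroux \cite{Bo} found five exceptional ones, the \emph{tritronqu\'ee} solutions, which behave algebraically in a sector of opening $8\pi/5$. Solutions of this kind exist for all members of the $\mathrm{P_I}$ hierarchy. They occur in two-dimensional gravity, in the critical behavior of dispersive waves, and as limits of the Kontsevich integral \cite{BC,Cl,DGK}.

These applications use the solutions at finite values of the variables, so one needs to know where the poles are. Asymptotic analysis gives this information only near infinity.

\subsection{Pole-free sectors of tritronqu\'ee solutions}

Dubrovin, Grava and Klein \cite{DGK} conjectured that a tritronqu\'ee solution of $\mathrm{P_I}$ has no pole anywhere in its sector. Costin, Huang and Tanveer \cite{CHT} proved this by means of explicit approximate solutions. Novokshenov \cite{No} proposed the same principle for the truncated solutions of other Painlev\'e equations. For the Hastings--McLeod solution it was established by Bertola \cite{Be} and by Huang, Xu and Zhang \cite{HXZ}.

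Less is known for the higher members of the hierarchy.
\begin{enumerate}
\item[(A)] Each even member has a solution without poles for \emph{real} values of the variables. This is due to Claeys and Vanlessen \cite{CV} and Claeys \cite{Cl}. The proofs use a vanishing lemma that requires Schwarz symmetry.
\item[(B)] In the complex domain, absence of poles is known near infinity. See Dai and Zhang \cite{DZ} and, for the second member $\mathrm{P_I^2}$, Grava, Kapaev and Klein \cite{GKK}. The latter obtain domains in the two variables $(x,t)$, subject to a condition $|x|>\rho_0(t)$.
\item[(C)] On numerical evidence, \cite[Conjecture 1.1]{GKK} extends Dubrovin's conjecture to $\mathrm{P_I^2}$. Further studies of these pole fields are in \cite{KRSST}.
\end{enumerate}

\subsection{The problem for the hierarchy}\label{sec:problem}

Let $n\ge1$, $N=2n+3$ and $t=(t_0,\dots,t_{n-1})\in\C^n$. The $n$-th member of the hierarchy is an equation of order $2n$ in $x=t_0$, and the other $t_j$ are KdV times. It is associated with the phase
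\[
\theta(\lambda;t)=\lambda^{N/2}+\sum_{j=0}^{n-1}t_j\lambda^{j+1/2}.
\]
A large parameter $z$ acts on the times by $(z\cdot t)_j=z^{1-(2j+1)/N}t_j$. Thus $\theta(z^{2/N}\lambda;z\cdot t)=z\,\theta(\lambda;t)$.

Let $\lambda_0$ be a root of the dispersionless equation
\begin{equation}\label{string}
\binom{n+3/2}{n+1}\lambda_0^{n+1}+\sum_{j=0}^{n-1}\binom{j+1/2}{j}t_j\lambda_0^j=0 .
\end{equation}
Expanding $\theta$ in powers of $(\lambda-\lambda_0)^{1/2}$ gives a unique monic polynomial $P$ of degree $n$ with
\[
g(\lambda):=(\lambda-\lambda_0)^{3/2}P(\lambda)=\theta(\lambda;t)+O(\lambda^{-1/2}).
\]
The root is simple exactly when $P(\lambda_0)\neq0$. In that case three curves $\Sigma_0,\Sigma_1,\Sigma_2$ issue from $\lambda_0$ on which the polynomial $g^2$ is real and increases from $0$.

Suppose that these curves meet no other critical point of $g^2$. Then they meet only at $\lambda_0$, and they tend to infinity in directions $2\pi k_j/N$. We number them counterclockwise and put $k_{j+3}=k_j+N$. Between two consecutive curves, a branch of $g$ is positive on one and negative on the other, so all the differences $k_{j+1}-k_j$ are odd. A triple $J=\{k_0,k_1,k_2\}$ of residues modulo $N$ with this property is called \emph{admissible}.

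The \emph{chamber} $\mathcal C_J$ is the set of $t$ for which some simple root of \eqref{string} produces the triple $J$ in this way.

Each admissible $J$ also determines a tritronqu\'ee solution $u_J$; see Section \ref{sec:mon}. For $t\in\mathcal C_J$ and $\delta>0$, the standard steepest descent analysis gives
\begin{equation}\label{asy}
u_J(z\cdot t)=z^{2/N}\Bigl(\frac{\lambda_0}{2}+O(z^{-1})\Bigr),\qquad z\to\infty,\quad|\arg z|\le\frac\pi2-\delta .
\end{equation}
Indeed, the jumps on the $\Sigma_j$ are exponentially small away from $\lambda_0$, and an Airy parametrix applies at $\lambda_0$; see \cite[Section 4]{GKK} for $n=2$. Our proofs do not use \eqref{asy}, but it raises two questions.
\begin{enumerate}
\item[(1)] Is $u_J$ free of poles in all of $\mathcal C_J$, with no condition on the size of $t$?
\item[(2)] Is $u_J(z\cdot t)$ free of poles in the whole sector $|\arg z|<\pi/2$, or at least in a sector of fixed opening?
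\end{enumerate}
A positive answer to (2) in the whole sector would extend the principle of Dubrovin and Novokshenov to the hierarchy. For $n=1$ both answers are positive by \cite{CHT}. To our knowledge, both questions were open for $n\ge2$. We prove that the answer to (1) is yes for every $n$, and that the answer to (2) is no for the hierarchy as a whole.

\subsection{Monodromy theory for the hierarchy}\label{sec:mon}

We use the normalization of \cite{GKK}; see also \cite{BC,Cl}. Let $\sigma_1,\sigma_3$ be the usual Pauli matrices. Set $s_k=-i$ if $k\in J$ modulo $N$, and $s_k=0$ otherwise. Put
\[
S_{2k}=\begin{bmatrix}1&0\\s_{2k}&1\end{bmatrix},\qquad S_{2k-1}=\begin{bmatrix}1&s_{2k-1}\\0&1\end{bmatrix}.
\]
These matrices satisfy the cyclic relation $S_0S_1\cdots S_{N-1}=-i\sigma_1$. The Riemann--Hilbert problem asks for entire matrices $\Psi_k$, $k\in\mathbb Z$, such that $\Psi_{k+1}=\Psi_kS_k$ and
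\begin{equation}\label{RH}
\Psi_k(\lambda)=\Bigl(I+\frac M\lambda+O(\lambda^{-2})\Bigr)\lambda^{-\sigma_3/4}\,\frac{\sigma_3+\sigma_1}{\sqrt2}\,e^{\theta\sigma_3}
\end{equation}
in closed subsectors of $\Omega_k=\{(2k-3)\pi/N<\arg\lambda<(2k+1)\pi/N\}$. Let $\Theta_J\subset\C^n$ be the set of $t$ for which there is no solution. We need two standard facts \cite{FIKN,Pa,Si}.
\begin{enumerate}
\item[(F1)] For every $t$ there are matrices $\Psi_k^\infty$ with the same Stokes relations and asymptotics, which are single-valued, holomorphic and invertible for large $|\lambda|$.
\item[(F2)] If $\Theta_J\ne\C^n$, then $u_J=2M_{11}-M_{12}^2$ is meromorphic on $\C^n$, solves the $n$-th member of the hierarchy, and has polar set $\Theta_J$.
\end{enumerate}
The polar set is all of $\Theta_J$ for the following reason. Wherever $u_J$ is holomorphic, so is the Lax matrix, and its canonical solutions solve the problem.

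Section \ref{sec:main} states the two theorems and derives their corollaries. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} lists what remains open. Two lemmas are proved in the appendices.

\section{Main results}\label{sec:main}

We first record the basic properties of the chambers. The \emph{critical values} of $g$ are its nonzero values at the zeros of $g'$. They are defined up to sign.

\begin{lemma}\label{lem:chambers}
For every admissible $J$, the chamber $\mathcal C_J$ is open, nonempty and invariant under $t\mapsto z\cdot t$ for $z>0$. Along any path of pairs $(t,\lambda_0)$ on which $\lambda_0$ is simple and no critical value is real, the triple $J$ is defined and constant.
\end{lemma}

The proof is given in Appendix \ref{appA}.

\paragraph{$\bullet$ Case I: inside the chambers}

\begin{theorem}\label{thm1}
For every $n\ge1$ and every admissible $J$, the solution $u_J$ has no pole in the closure of $\mathcal C_J$.
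\end{theorem}

\begin{corollary}\label{cor:sector}
Let $\lambda_0$ be a simple root of \eqref{string}, and let $A_1,A_2,\dots$ be the critical values of $g$. Suppose that no $zA_i$ is real for $\alpha<\arg z<\beta$. Then there is a $J$ such that $z\cdot t\in\mathcal C_J$ in this sector, and $u_J(z\cdot t)$ is regular in the whole closed sector $\alpha\le\arg z\le\beta$.
\end{corollary}

\begin{proof}
The critical values at $z\cdot t$ are the $zA_i$. Apply Lemma \ref{lem:chambers} and Theorem \ref{thm1}.
\end{proof}

\begin{corollary}
The closed chambers cover $\C^n$, so the solutions $u_J$ have no common pole. All of them are regular at $t=0$.
\end{corollary}

\begin{proof}
Equation \eqref{string} has a simple root for a dense set of $t$. For such $t$, Corollary \ref{cor:sector} puts $z\cdot t$ in a chamber for $z$ arbitrarily near $1$. There are finitely many chambers, so their closures cover $\C^n$. Letting $z\to0^+$ shows that each closure contains the origin.
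\end{proof}

\begin{remark}
For $n=2$ and $J=\{0,3,4\}$ we obtain, after rescaling, the solution $U_0(x,t)$ of \cite{GKK}. Theorem \ref{thm1} gives a pole-free domain in $\C^2$ for it, with no condition $|x|>\rho_0(t)$. As a second example, let $g'$ be a positive multiple of the Chebyshev polynomial of degree $2n+1$ in $(\lambda-\lambda_0)^{1/2}$, as for the $(2,2n+1)$ minimal string. All critical values are then real. Corollary \ref{cor:sector} gives regularity in the closed half-plane $0\le\arg z\le\pi$, and in particular for every positive coupling $1/z$.
\end{remark}

\paragraph{$\bullet$ Case II: beyond the chambers}

\begin{theorem}\label{thm2}
For every $\varepsilon>0$ there exist $n$, an admissible $J$, a point $t\in\mathcal C_J$ and $z\ne0$ with $|\arg z|<\varepsilon$, such that $z\cdot t$ is a pole of $u_J$.
\end{theorem}

By \eqref{asy}, this pole lies in a sector which is pole-free near infinity, arbitrarily close in angle to its bisector. So Theorem \ref{thm1} cannot be extended by any angle independent of $n$ and $t$.

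\begin{remark}
For particular $n$ and $t$, the pole-free sector can be wider than the one in Corollary \ref{cor:sector}. For $n=1$ our sector is half of Dubrovin's, and for $n=2$ it is smaller than those conjectured in \cite{GKK}. Theorem \ref{thm2} gives no control of $n$ and uses nonzero higher times. It therefore does not contradict the conjectures of \cite{GKK,No}, which we do not decide.
\end{remark}

\section{Rotation numbers and proof of the theorems}\label{sec:proof}

Both proofs start from the fact that, at a pole, the linear problem has a solution with too much decay. This is the usual Fredholm alternative; for $\mathrm{P_I}$ it takes the form of an overdetermined problem for a cubic oscillator \cite{Ma}. We need the following version. Put $\theta_j=(-1)^{k_j}\theta$. A \emph{triple} is a sequence of entire functions $f_j$, $j\in\mathbb Z$, with $f_{j-1}+f_j+f_{j+1}=0$. It has period three.

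\begin{lemma}\label{lem:triple}
\begin{enumerate}
\item[(i)] If $t\in\Theta_J$, there is a triple such that
\begin{equation}\label{fj}
f_j=c_j\lambda^{-\alpha}e^{-\theta_j}(1+o(1)),\qquad \frac{2k_{j-1}-\frac12}{N}\,\pi\le\arg\lambda\le\frac{2k_{j+1}+\frac12}{N}\,\pi,
\end{equation}
where $\alpha\ge3/4$, $c_j\neq0$, and $c_{j+1}/c_j$ equals $i$ for all $j$ or $-i$ for all $j$.
\item[(ii)] Let $\Sigma_j$ be curves tending to infinity in directions that differ from $2\pi k_j/N$ by less than $\pi/N$. If a nonzero triple satisfies $f_j=O(\lambda^{-3/4}e^{-\theta_j})$ between $\Sigma_{j-1}$ and $\Sigma_{j+1}$, then $t\in\Theta_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider entire row vectors $v_k$ with $v_{k+1}=v_kS_k$. Write $v_k=(\psi_{k-1},\psi_k)$ for even $k$, and $v_k=(\psi_k,\psi_{k-1})$ for odd $k$. The relations become $\psi_{k+1}=\psi_{k-1}+s_k\psi_k$. Since the gaps are odd, we have $\psi_k=\psi_{k_j}$ whenever $k_{j-1}<k<k_{j+1}$ and $k-k_j$ is even. Hence $\psi_{k_{j+1}}=\psi_{k_{j-1}}-i\psi_{k_j}$. The formula $f_j=(-i)^j\psi_{k_j}$ thus identifies such rows with triples.

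(i) By (F1) and Birkhoff factorization, $\Psi^\infty_0=E_\infty\lambda^{d\sigma_3}E$ with an integer $d\ge0$. Here $E$ is entire and invertible, and $E_\infty$ is holomorphic and invertible near $\infty$. If $d=0$, then $\Psi_0=E_\infty(\infty)E$ solves the Riemann--Hilbert problem. So $d\ge1$, and the first row of $E$ is $v_0=r(\lambda)\Psi_0^\infty$, where $r\not\equiv0$ is holomorphic and vanishes at $\infty$.

By \eqref{RH}, the entries of $v_k=r\Psi^\infty_k$ are asymptotic in $\Omega_k$ to $c\lambda^{-\alpha}e^{\theta}$ and $\pm c\lambda^{-\alpha}e^{-\theta}$. Here $c\ne0$, $\alpha\ge3/4$ and the sign do not depend on $k$. This gives \eqref{fj}.

(ii) Suppose that a solution $\Psi_k$ exists. The row $v_k\Psi_k^{-1}$ is entire and independent of $k$. The matrices $\Psi_k$ with $k_j<k\le k_{j+1}$ coincide, and \eqref{RH} holds for them between $\Sigma_j$ and $\Sigma_{j+1}$. So this row is $O(\lambda^{-1/2})$ and must vanish, a contradiction.
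\end{proof}

\subsection{Case I: inside the chambers}

On the steepest descent curves all jumps are real, and they vary monotonically. Their step-function versions are closely related to the supra-maximal representations of Deroin and Tholozan \cite{DT}. Lemmas \ref{lem:hol} and \ref{lem:index} below are counterparts of their theorems on simple closed curves and on equivariant holomorphic maps. We give direct proofs.

Identify $\R^2$ with $\C$ and put $e_j=e^{2\pi ij/3}$. For real $m$, let $T_j(m)$ be the real-linear shear
\[
e_j\mapsto e_j,\qquad e_{j-1}\mapsto e_{j-1}+me_j .
\]
Its action on arguments lifts to an increasing homeomorphism $\hat T_j(m)$ of $\R$. This lift commutes with translation by $\pi$ and fixes $2\pi j/3$. We have $\hat T_j(m+m')=\hat T_j(m)\hat T_j(m')$, and $\hat T_j(m)\ge\mathrm{id}$ for $m\ge0$.

For an increasing homeomorphism $h$ commuting with translation by $\pi$, the translation number $\rot h=\lim h^k(\vartheta)/k$ is monotone in $h$ and invariant under conjugation. If $|\rot h|<\pi$, then $|h(\vartheta)-\vartheta|<\pi$ for every $\vartheta$. Since $T_j(1)e_{j-1}=-e_{j+1}$, the map
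\[
h_*=\hat T_2(1)\hat T_1(1)\hat T_0(1)
\]
sends $0$ to $\pi/3$ and $\pi/3$ to $\pi$. Hence $\rot h_*=\pi/2$.

Now take a point of $\mathcal C_J$, with its function $g$ and curves $\Sigma_j$. Let $D$ be a closed disc about the origin, containing $\lambda_0$, whose boundary crosses each $\Sigma_j$ once and transversally. Let $D_j$ be the closed part of $D$ between $\Sigma_j$ and $\Sigma_{j+1}$, with indices modulo three. Let $g_j$ be the branch of $g$ on $D_j$ which is positive on $\Sigma_j$. On $\Sigma_j$ we have $g_{j-1}=-g_j$, and
\[
m_j:=1-e^{-2g_j}
\]
increases from $0$ and stays below $1$.

Let $C$ be a closed curve in $D\setminus\{\lambda_0\}$ which crosses the $\Sigma_j$ transversally. Its \emph{holonomy} $h_C$ is obtained by applying $\hat T_j(\pm m_j(\lambda))$ at the successive crossing points $\lambda$. The sign is $+$ for a passage from $D_{j-1}$ to $D_j$.

\begin{lemma}\label{lem:hol}
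If $C$ is a Jordan curve in the interior of $D$, with either orientation, then $|h_C(\vartheta)-\vartheta|<\pi$ for all $\vartheta$.
\end{lemma}

\begin{proof}
We may assume that $C$ runs counterclockwise. Replace each $m_j$ by a nondecreasing step function which vanishes near $\lambda_0$ and agrees with $m_j$ on $C\cup\partial D$. Choose its finitely many steps off these two curves. This changes neither $h_C$ nor $h_{\partial D}$. The holonomy is now invariant under homotopy in $D$ minus the step points.

A small counterclockwise loop around a step point has holonomy $\hat T_j(m)\ge\mathrm{id}$, where $m\ge0$ is the size of the step. The curve $C$ is homotopic to a product of conjugates of such loops, so $h_C\ge\mathrm{id}$. The circle $\partial D$ is freely homotopic to $C$ followed by conjugates of the loops around the step points outside $C$. Therefore
\[
0\le\rot h_C\le\rot h_{\partial D}\le\rot h_*=\frac\pi2 .\qedhere
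\]
\end{proof}

Given a triple and $\lambda\in D_j$, define a real-linear map $\varphi_j(\lambda):\C\to\C$ by
\[
e_j\mapsto f_je^{g_j},\qquad e_{j+1}\mapsto f_{j+1}e^{-g_j}.
\]
On $\Sigma_j$, the maps $\varphi_{j-1}$ and $\varphi_j$ agree on $e_j$. Moreover,
\[
\varphi_{j-1}e_{j-1}=-(f_j+f_{j+1})e^{-g_j}=\varphi_j(-e^{-2g_j}e_j-e_{j+1})=\varphi_j(e_{j-1}+m_je_j).
\]
Thus $\varphi_{j-1}=\varphi_jT_j(m_j)$ on $\Sigma_j$. Extend $m_j$ to a continuous function $D_j\to[0,1]$ that vanishes on $\Sigma_{j+1}$. Then
\[
\Phi(\lambda)=\varphi_j(\lambda)\,T_j(m_j(\lambda)),\qquad\lambda\in D_j,
\]
is continuous on $D$.

\begin{lemma}\label{lem:index}
If $\Phi(\lambda)$ is invertible for all $\lambda\in\partial D$, then the winding number of $\lambda\mapsto\Phi(\lambda)e_0$ along $\partial D$ is nonnegative.
\end{lemma}

\begin{proof}
We may add to the $f_j$ small constants with sum zero, since this does not change the winding number. At each $\lambda$, these constants move $\varphi_j(\lambda)$ through an open set of real $2\times2$ matrices. By the transversality theorem we may therefore assume three things:
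\begin{itemize}
\item $\varphi_j$ is never the zero matrix;
\item $\varphi_j(\lambda_0)$ is invertible;
\item $0$ is a regular value of $\det\varphi_j$, both on $D_j\setminus\{\lambda_0\}$ and on its sides.
\end{itemize}
Then $\Lambda=\{\det\Phi=0\}$ is a finite union of disjoint, piecewise smooth Jordan curves that cross the $\Sigma_j$ transversally. Orient them so that $\det\Phi>0$ on the left.

In $D_j$, the sign of $\det\Phi$ is that of $\Im w$, where $w=e^{-2g_j}f_{j+1}/f_j$ is meromorphic. So along $\Lambda$ the value $w\in\R\cup\{\infty\}$ moves strictly in the increasing direction. The line $\ker\varphi_j$ is spanned by $e_{j+1}-we_j$, and so it turns strictly counterclockwise.

Let $C$ be a component of $\Lambda$. Let $\tilde\vartheta$ be a continuous argument of the line $\ker\Phi$ along $C$. After one circuit it has changed by $\pi n_C$, with $n_C\in\mathbb Z$. The argument $\vartheta=\hat T_j(m_j)\tilde\vartheta$ of $\ker\varphi_j$ changes by the same amount. It increases strictly inside each $D_j$, and at a crossing it is mapped by $\hat T_j(\pm m_j)$. If $\vartheta_0$ is its initial value, then Lemma \ref{lem:hol} gives
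\[
\vartheta_0+\pi n_C>h_C(\vartheta_0)>\vartheta_0-\pi .
\]
Hence $n_C\ge0$.

Write $\Phi v=Av+B\bar v$, so that $\det\Phi=|A|^2-|B|^2$. Then $A\ne0$ where $\det\Phi\ge0$, and $B\ne0$ where $\det\Phi\le0$. On $\Lambda$ we have $B/A=-e^{2i\tilde\vartheta}$, and so
\[
\wind_\Lambda B-\wind_\Lambda A=\sum_Cn_C\ge0 .
\]
If $\det\Phi<0$ on $\partial D$, then $\wind_\Lambda A=0$ and $\wind_{\partial D}(A+B)=\wind_{\partial D}B=\wind_\Lambda B$. If $\det\Phi>0$ on $\partial D$, then $\wind_\Lambda B=0$ and $\wind_{\partial D}(A+B)=\wind_{\partial D}A=-\wind_\Lambda A$. In both cases the winding number equals $\sum n_C$.
\end{proof}

\textbf{Proof of Theorem \ref{thm1}:}
Suppose that $t\in\Theta_J$ is a limit of points $t^{(\ell)}\in\mathcal C_J$. Take the triple of Lemma \ref{lem:triple}(i) at $t$. Form $\Phi$ from this triple and from the function $g$ and the curves belonging to $t^{(\ell)}$, on the disc $D=\{|\lambda|\le\rho\}$.

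The roots of \eqref{string} at $t^{(\ell)}$ are bounded. Hence $g=\theta(\lambda;t^{(\ell)})+O(\lambda^{-1/2})$ and $g^{2/N}=\lambda(1+O(\lambda^{-1}))$, uniformly in $\ell$. For large $\rho$, each $\Sigma_j$ therefore crosses $\partial D$ once, transversally, at argument $2\pi k_j/N+O(1/\rho)$. Below, $o(1)$ denotes a quantity that can be made arbitrarily small by taking first $\rho$ and then $\ell$ large.

Go once around $\partial D$, starting from $\Sigma_0$. By \eqref{fj}, on the arc in $D_j$ we have $\lambda^\alpha\varphi_j=L_j+o(1)$, where $L_j$ is the real-linear map with $L_je_j=c_j$ and $L_je_{j+1}=c_{j+1}$. It is invertible because $c_{j+1}/c_j=\pm i$. Also $L_{j-1}=L_jT_j(1)$, because $c_{j-1}=-c_{j+1}$. Thus $\Phi$ is invertible on $\partial D$, and on the $j$-th arc, $j=0,1,2$,
\[
\lambda^\alpha\Phi=L_{-1}Q+o(1),\qquad Q=T_0(-1)\cdots T_{j-1}(-1)\,T_j(m_j-1).
\]
Along this arc $m_j$ goes from $1-o(1)$ to $0$. So the total change of $\arg Qe_0$ is $h_*^{-1}(0)+o(1)=-2\pi/3+o(1)$.

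An invertible real-linear map takes a change of argument of absolute value less than $\pi$ to another such change. Therefore the total change of $\arg\Phi e_0$ is at most
\[
-2\pi\alpha+\pi+o(1)\le-\frac\pi2+o(1)<0 .
\]
This contradicts Lemma \ref{lem:index}. Hence the closure of $\mathcal C_J$ misses $\Theta_J$, and (F2) completes the proof. \qed

\subsection{Case II: beyond the chambers}

We use phases with threefold symmetry, for which the problem reduces to one scalar integral equation. We then produce a pole by winding the contour many times. The mechanism resembles the accumulation of poles of the sixth Painlev\'e equation along spirals \cite{Gu}.

Let $G$ be an odd polynomial of degree $d\ge3$ with $G'(0)\ne0$. Assume that the branch $c$ of $G^{-1}$ with $c(0)=0$ continues along $[0,\infty)$ without meeting a critical point, and put $\gamma=c([0,\infty))$. For a function $a$ on $\gamma$, define on $L^2(\gamma)$
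\[
(K_a\chi)(Z)=\frac1{2\pi}\int_\gamma\frac{a(W)\chi(W)}{Z+W}\,dW .
\]
The curves $\gamma$ and $-\gamma$ meet only at $0$, and they have opposite directions at $0$ and at $\infty$. So $|Z+W|$ is comparable to $|Z|+|W|$ on $\gamma\times\gamma$. Hilbert's inequality and direct integration give
\begin{equation}\label{norms}
\|K_a\|\le C_\gamma\sup|a|,\qquad\|K_a\|^2_{\rm HS}\le C_\gamma\int_\gamma|a(W)|^2\,\frac{|dW|}{|W|}.
\end{equation}

For a suitable constant $b$, the function $G((b\lambda)^{3/2})$ is a phase $\theta(\lambda;t)$ with $N=3d$. Here $\lambda_0=0$ and $g=\theta$, and the curves $\Sigma_j$ are the three images of $\gamma$ under $b\lambda=Z^{2/3}$. Hence $t\in\mathcal C_J$ for some $J$.

\begin{lemma}\label{lem:kernel}
Let $\Re z>0$ and $a=e^{-2zG}$. If $I+K_a$ is not injective, then $z\cdot t\in\Theta_J$.
\end{lemma}

\begin{proof}
Let $\chi\ne0$ be in the kernel. The function $X=-K_a\chi$ is holomorphic off $-\gamma$ and equals $\chi$ on $\gamma$. By the Cauchy--Schwarz inequality, it is $O(|Z|^{-1/2})$ in a neighborhood of $\gamma$ which is a sector at each end. We may thus move the contour to either side. This continues $X$ across the cut from both sides. It also shows that $X=O(|Z|^{-1/2})$ at $0$ and $X=O(1/Z)$ at $\infty$, uniformly up to the cut.

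Put $Z=e^s$ and let $\hat\gamma$ be a lift of $\gamma$. Regard $X$ as a function on the strip between $\hat\gamma-i\pi$ and $\hat\gamma+i\pi$. The Plemelj formula gives
\begin{equation}\label{jump}
X(s+i\pi)-X(s-i\pi)=i\,a\,X(s),\qquad s\in\hat\gamma .
\end{equation}
Since $G$ is odd, the function $f=e^{s/2}Xe^{-zG(e^s)}$ then satisfies $f(s+i\pi)+f(s)+f(s-i\pi)=0$. This equation extends $f$ to an entire function of $s$ with period $3\pi i$. As a function of $\lambda=b^{-1}e^{2s/3}$ it is bounded near $0$, and so it is entire.

Choose the lift that corresponds to $\Sigma_0$. The triple $f_j(\lambda)=f(e^{-2\pi ij/3}\lambda)$ is then $O(\lambda^{-3/4}e^{-z\theta_j})$ between $\Sigma_{j-1}$ and $\Sigma_{j+1}$. Passing to the variable $z^{2/N}\lambda$ rotates the curves by less than $\pi/N$. So Lemma \ref{lem:triple}(ii) applies at $z\cdot t$.
\end{proof}

The next lemma treats a piecewise constant multiplier. Its proof is given in Appendix \ref{appB}.

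\begin{lemma}\label{lem:model}
Let $\mu=2\sin\pi\nu$, where $\nu\notin\R$ and $|\nu|<1/10$. There is an $L$ with $\Re L>0$ which has the following property. Suppose that $\gamma$ has an initial arc $\gamma'$ ending at $e^L$, along which $|Z|$ has positive derivative and a continuous branch of $\log Z$ takes the values $0$ and $L$. Define
\[
a_\mu=\begin{cases}1&\text{on }\gamma'\cap\{|Z|<1\},\\ \mu&\text{on the rest of }\gamma',\\0&\text{on }\gamma\setminus\gamma'.\end{cases}
\]
Then $I+K_{a_\mu}$ is not injective.
\end{lemma}

\textbf{Proof of Theorem \ref{thm2}:}
Take $z_*$ with $\Im z_*=\pi/4$ and $\Re z_*$ large. Then $|\arg z_*|<\varepsilon$, and $\mu_*=e^{-2z_*}$ is small and not real. Let $L$ be given by Lemma \ref{lem:model} for $\mu_*$, and put $R=e^{\Re L}$.

\emph{Step 1: the contour.} Let
\[
c_0(r)=r\exp\Bigl(i\,\Im L\,\frac{r^{2k}-1}{R^{2k}-1}\Bigr),
\]
with $k$ so large that $|\arg c_0'|<\pi/12$ on $[0,1]$. This function is odd and is univalent near $[-R-1,R+1]$. It satisfies $c_0(1)=1$ and $c_0(R)=e^L$. By Runge's theorem, $c_0^{-1}$ can be approximated near the image arc by an odd polynomial $G_0$. Adding a small odd cubic, we arrange that $G_0(1)=1$ and $G_0(e^L)=R$.

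Next add to $G_0$ a small multiple $\eta Z(Z^2-1)(Z^2-e^{2L})$. The derivative of a critical value with respect to $\eta$ is the value of $Z(Z^2-1)(Z^2-e^{2L})$ at the critical point. This is nonzero, because $0$, $\pm1$ and $\pm e^L$ are not critical points. For generic small $\eta$, therefore, no critical value of the new $G_0$ is real.

The branch $c$ of $G_0^{-1}$ now continues along $[0,\infty)$ and is $C^1$-close to $c_0$ on $[0,R]$. So its image $\gamma$ satisfies the hypotheses of Lemma \ref{lem:model}, and $|\arg c'|<\pi/6$ on $[0,1]$. We keep $\gamma$ fixed from now on.

\emph{Step 2: the model family.} Let $Z,W\in c([0,1])$, and let $\tau,\tau'$ be their arc length parameters. Then $|Z+W|\ge\frac{\sqrt3}2(\tau+\tau')$. By Hilbert's inequality, the compression of $K_{a_0}$ to this arc has norm at most $1/\sqrt3$. Since $a_0$ vanishes off the arc, $I+K_{a_0}$ is block triangular and invertible.

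By \eqref{norms}, $K_{a_\mu}-K_{a_0}$ is $\mu$ times a compact operator. Hence
\[
\mathcal A(z)=I+K_{a_\mu},\qquad\mu=e^{-2z},
\]
is Fredholm of index zero, and is invertible off a discrete set of $z$. It is not invertible at $z_*$. Choose a closed disc $U$ centered at $z_*$, contained in $\{\Re z>0,\ |\arg z|<\varepsilon\}$, such that $\mathcal A$ is invertible on $\partial U$.

\emph{Step 3: polynomial phases.} By the Weierstrass theorem, there are even real polynomials $q_\ell$ such that $q_\ell(r)^2dr$ converges weakly on $[0,R]$ to the unit mass at $1$. Put
\[
Q_\ell(r)=\frac r\ell+\Bigl(\frac rR\Bigr)^{2\ell+1}+\int_0^rq_\ell(y)^2\,dy,\qquad G_\ell=Q_\ell\circ G_0 .
\]
The polynomial $Q_\ell$ is odd and has positive derivative on $\R$. So $G_\ell$ satisfies the assumptions made on $G$, with the \emph{same} curve $\gamma$.

As $\ell\to\infty$, $Q_\ell$ tends to $0$ on $[0,1)$, to $1$ on $(1,R)$, and to $\infty$ on $(R,\infty)$. The convergence is uniform on $[0,1/2]$, and $Q_\ell(r)\ge r/R$ for $r\ge R$. Let $\mathcal A_\ell(z)=I+K_a$ with $a=e^{-2zG_\ell}$. Use the first bound in \eqref{norms} on $c([0,1/2])$, and the second with dominated convergence on the rest of $\gamma$. This gives $\mathcal A_\ell\to\mathcal A$ in norm, uniformly on $U$.

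For large $\ell$, the inverses $\mathcal A_\ell^{-1}$ exist and are uniformly bounded on $\partial U$. Suppose that they existed throughout $U$ for infinitely many $\ell$. The maximum principle would bound them at $z_*$, and $\mathcal A(z_*)$ would be invertible, which is false.

So for large $\ell$ there is $z\in U$ at which $\mathcal A_\ell(z)$ is not invertible. This operator is close to $\mathcal A(z)$ and hence has index zero, so it is not injective. Lemma \ref{lem:kernel} with $G=G_\ell$ gives $t\in\mathcal C_J$ with $z\cdot t\in\Theta_J$. By (F2), $z\cdot t$ is a pole of $u_J$. \qed

\section{Discussions}\label{sec:disc}

The two theorems determine the angular range in which the principle of Dubrovin and Novokshenov holds for the whole hierarchy. On the closed chambers it holds for a topological reason, whatever the shape of the contours. Outside them the shape matters, and a sufficiently twisted contour produces poles. We do not settle the following points.
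\begin{enumerate}
\item[(1)] What is the least $n$ for which question (2) of Section \ref{sec:problem} fails in the sector $|\arg z|<\pi/2$? By \cite{CHT} it is at least $2$.
\item[(2)] For fixed $n$, can the chambers be enlarged by an angle $\varepsilon_n>0$? Theorem \ref{thm2} forces $\inf_n\varepsilon_n=0$.
\item[(3)] Lemma \ref{lem:index} uses only that the jumps are real and monotone, with small total translation number. It would be useful to have a version for spectral curves with several branch points.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:chambers}}\label{appA}

Invariance under $z>0$ follows from the scaling of $\theta$. A simple root of \eqref{string} depends continuously on $t$. So do the inverse branches of $g^2$ along $[0,\infty)$, as long as they avoid critical points. Near infinity they are controlled, locally uniformly in $t$, by $g^{2/N}\sim\lambda$. Hence $J$ is locally constant where it is defined, and $\mathcal C_J$ is open. If no critical value of $g$ is real, the curves cannot meet a critical point. This proves the statement about paths.

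It remains to show that $\mathcal C_J$ is nonempty. Put $d_j=k_{j+1}-k_j$ and $p_j(\zeta)=\zeta+\zeta^{d_j}$. Each $p_j$ is odd and has positive derivative on $\R$. Take three closed upper half-planes. Glue the positive half-axis of the $j$-th to the negative half-axis of the $(j-1)$-st, so that $p_j^2$ and $p_{j-1}^2$ agree.

The maps $p_j^2$ then form a proper branched covering of $\C$ by a topological plane, of degree $d_0+d_1+d_2=N$. By the Riemann existence theorem, this covering is a polynomial in a suitable coordinate $\lambda$. It has a triple zero at the common vertex $\lambda_0$, and its other zeros have even order. After an affine change of $\lambda$, it is therefore $g^2=(\lambda-\lambda_0)^3P^2$, monic and without a term $\lambda^{N-1}$. The expansion of $g$ at infinity defines $t$.

The three seams are the curves $\Sigma_j$, and they contain no further critical point. Their directions at infinity differ by $2\pi d_j/N$. Multiplying $\lambda$ by an $N$-th root of unity gives the triple $J$. \qed

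\section{Proof of Lemma \ref{lem:model}}\label{appB}

Put $Z=e^s$ and $X=e^{-s/2}Y$. Equation \eqref{jump} becomes
\begin{equation}\label{diff}
Y(s+i\pi)+Y(s-i\pi)+aY(s)=0 .
\end{equation}
The three values of $a_\mu$ are $2\sin\pi\kappa$ with $\kappa=1/6,\ \nu,\ 0$. For such a constant $a$, equation \eqref{diff} is solved by $e^{\pm ps}$ for every $p$ in
\[
\mathcal P_\kappa=\{\tfrac12+\kappa+2j,\ \ \tfrac32-\kappa+2j:\ j=0,1,2,\dots\}.
\]
We join these exponentials across $\Re s=0$ and $\Re s=\Re L$ by Mellin--Barnes integrals.

\emph{One junction.} Let
\[
H_\kappa(p)=\Gamma\Bigl(\frac p2+\frac14+\frac\kappa2\Bigr)\Gamma\Bigl(\frac p2+\frac34-\frac\kappa2\Bigr),\qquad F_\kappa(p)=H_\kappa(p)H_\nu(-p).
\]
For $\kappa\in\{0,1/6\}$, the function $F_\kappa$ has no zeros, and has simple poles exactly at $-\mathcal P_\kappa$ and $\mathcal P_\nu$. The reflection formula gives $H_\kappa(p)H_\kappa(-p)=2\pi^2/(\cos\pi p+\sin\pi\kappa)$. By Stirling's formula, $H_\kappa/H_\nu\to1$ at infinity in $\Re p\ge0$. Thus
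\[
F_\kappa(p)\sim\frac{2\pi^2}{\cos\pi p+\sin\pi\nu}\quad(\Re p\ge0),\qquad F_\kappa(p)\sim\frac{2\pi^2}{\cos\pi p+\sin\pi\kappa}\quad(\Re p\le0).
\]
In particular the residues of $F_\kappa$ are bounded. Since $\nu\notin\R$, the numbers $F_\kappa(-q)$ for $q\in\mathcal P_\nu$ are finite and bounded away from zero. Hence the matrix
\[
B^\kappa_{pq}=\frac{\operatorname{Res}_pF_\kappa}{(p+q)F_\kappa(-q)},\qquad p,q\in\mathcal P_\nu,
\]
has nonzero entries of size $O(1/|p+q|)$.

Let $\xi=(\xi_q)_{q\in\mathcal P_\nu}$ satisfy $\xi_q=O(e^{-\Re L\,\Re q})$. For $|\Im s|<\pi$ and $\Re s<\Re L$, set
\[
Y_\kappa[\xi](s)=\sum_q\xi_qe^{qs}-\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-ps}F_\kappa(p)\sum_q\frac{\xi_q}{(p+q)F_\kappa(-q)}\,dp .
\]
For $\Re s<0$ we move the contour to the left. The residues at the points $-q$ cancel the first sum, and we obtain
\begin{equation}\label{left}
Y_\kappa[\xi](s)=\sum_{p\in\mathcal P_\kappa}b_pe^{ps},\qquad b_p=O(1/|p|).
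\end{equation}
For $0<\Re s<\Re L$ we move it to the right, and obtain
\begin{equation}\label{mid}
Y_\kappa[\xi](s)=\sum_{q\in\mathcal P_\nu}\xi_qe^{qs}+\sum_{p\in\mathcal P_\nu}(B^\kappa\xi)_pe^{-ps}.
\end{equation}
These series continue $Y_\kappa[\xi]$ to all values of $\Im s$ on each side of $\Re s=0$. Near $s=\pm i\pi$, the series are $O(\log(1/|\Re s|))$ and the integral is $O(\log(1/(\pi-|\Im s|)))$.

\emph{Matching.} Let $\Delta$ be the diagonal matrix with entries $e^{-pL}$, $p\in\mathcal P_\nu$. Suppose that $\xi\in\ell^1$ is nonzero and satisfies
\begin{equation}\label{eig}
\xi=\Delta B^0\Delta B^{1/6}\xi .
\end{equation}
Then both $\xi$ and $\tilde\xi=\Delta B^{1/6}\xi$ have the required decay. By \eqref{mid}, the functions $Y_{1/6}[\xi](s)$ and $Y_0[\tilde\xi](L-s)$ agree for $0<\Re s<\Re L$. Together they define a function $Y$.

This function is not zero. Indeed, with $p_0=\frac12+\nu$, the series \eqref{mid} is a sum of two Laurent series in $e^{2s}$ multiplied by $e^{p_0s}$ and $e^{-p_0s}$. These two parts have different multipliers under $s\mapsto s+i\pi$.

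The lift of $\gamma'$ is a Lipschitz graph over $\Re s\le\Re L$ which passes through $0$ and $L$. The function $Y$ is holomorphic between the translates of this graph by $\pm i\pi$, and it satisfies \eqref{diff} with $a=a_\mu$. For $\Re s>\Re L$, formula \eqref{left} with $\kappa=0$ shows that $X=e^{-s/2}Y$ is a power series in $1/Z$ without constant term.

Hence $X$ is holomorphic off $-\gamma'$, vanishes at infinity, and has the jump \eqref{jump}. It is $O(|Z|^{1/6})$ at $0$. By the two logarithmic bounds above, its singularities at $-1$ and $-e^L$ are at most logarithmic. Cauchy's formula now gives $X=-K_{a_\mu}X$, and $X$ restricts to a nonzero element of $L^2(\gamma)$.

\emph{Choice of $L$.} It remains to solve \eqref{eig}. Let
\[
L=\frac{w+4\pi ik}{2p_0},\qquad k\in\mathbb Z,
\]
where $w$ ranges over a compact set. Since $p_0$ is not real, $\Re L\to+\infty$ as $k$ tends to one of $\pm\infty$. The entries of $\Delta$ are $e^{-w/2}e^{-2jL}$ and $e^{w/2}e^{-(2j+2)L}$ for $j\ge0$. So, as an operator from $\ell^\infty$ to $\ell^1$, $\Delta$ converges in norm to $e^{-w/2}$ times the projection on the coordinate $p_0$. The matrices $B^\kappa$ are bounded from $\ell^1$ to $\ell^\infty$.

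The operator in \eqref{eig} therefore converges on $\ell^1$, uniformly in $w$, to an operator of rank one. The limit has the simple nonzero eigenvalue
\[
e^{-w}B^0_{p_0p_0}B^{1/6}_{p_0p_0}.
\]
This eigenvalue is nonconstant in $w$ and equals $1$ at some $w_0$. For large $|k|$ of the right sign, the operator in \eqref{eig} has a nearby simple eigenvalue which is holomorphic in $w$. By Hurwitz's theorem, it equals $1$ at some $w$ near $w_0$. The corresponding $L$ has the required property. \qed

\begin{thebibliography}{99}
\bibitem{Be} M. Bertola, On the location of poles for the Ablowitz--Segur family of solutions to the second Painlev\'e equation, Nonlinearity 25 (2012); arXiv:1203.2988.
\bibitem{BC} M. Bertola and M. Cafasso, The Kontsevich matrix integral: convergence to the Painlev\'e hierarchy and Stokes' phenomenon, Comm. Math. Phys. 352 (2017); arXiv:1603.06420.
\bibitem{Bo} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, Ann. Sci. \'Ec. Norm. Sup\'er. 30 (1913).
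\bibitem{Cl} T. Claeys, Pole-free solutions of the first Painlev\'e hierarchy and non-generic critical behavior for the KdV equation, Physica D 241 (2012); arXiv:1107.0214.
\bibitem{CV} T. Claeys and M. Vanlessen, The existence of a real pole-free solution of the fourth order analogue of the Painlev\'e I equation, Nonlinearity 20 (2007); arXiv:math-ph/0604046.
\bibitem{CHT} O. Costin, M. Huang and S. Tanveer, Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$, Duke Math. J. 163 (2014), 665--704.
\bibitem{DZ} D. Dai and L. Zhang, On tronqu\'ee solutions of the first Painlev\'e hierarchy, J. Math. Anal. Appl. 368 (2010).
\bibitem{DT} B. Deroin and N. Tholozan, Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\R)$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1604.00330.
\bibitem{DGK} B. Dubrovin, T. Grava and C. Klein, On universality of critical behavior in the focusing nonlinear Schr\"odinger equation, elliptic umbilic catastrophe and the tritronqu\'ee solution to the Painlev\'e-I equation, J. Nonlinear Sci. 19 (2009).
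\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., 2006.
\bibitem{GKK} T. Grava, A. Kapaev and C. Klein, On the tritronqu\'ee solutions of $\mathrm{P_I^2}$, Constr. Approx. 41 (2015); arXiv:1306.6161.
\bibitem{Gu} D. Guzzetti, Poles distribution of PVI transcendents close to a critical point, arXiv:1104.5066.
\bibitem{HXZ} M. Huang, S.-X. Xu and L. Zhang, Location of poles for the Hastings--McLeod solution to the second Painlev\'e equation, Constr. Approx. 43 (2016); arXiv:1410.3338.
\bibitem{KRSST} J. Kager, J. Rodrigues, R. Schiappa, M. Schwick and N. Tamarin, Exact solutions to matrix models and string theories: the global construction, arXiv:2611.23366.
\bibitem{Ma} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach, J. Phys. A 43 (2010).
\bibitem{No} V. Yu. Novokshenov, Distributions of poles to Painlev\'e transcendents via Pad\'e approximations, Constr. Approx. 39 (2014).
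\bibitem{Pa} J. Palmer, Zeros of the Jimbo, Miwa, Ueno tau function, J. Math. Phys. 40 (1999); arXiv:solv-int/9810004.
\bibitem{Si} Y. Sibuya, \emph{Linear Differential Equations in the Complex Domain: Problems of Analytic Continuation}, Amer. Math. Soc., 1990.
\end{thebibliography}

\end{document}
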